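\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\DeclareMathOperator{\homm}{Hom}
\DeclareMathOperator{\ext}{Ext}
\DeclareMathOperator{\trace}{tr}
\DeclareMathOperator{\action}{act}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\cone}{Cone}
\newcommand{\ldertimes}{\overset{\mathbf{L}}{\otimes}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\AbimB}{\A\text{-}\B}
\newcommand{\BbimA}{\B\text{-}\A}
\newcommand{\BbimB}{\B\text{-}\B}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}

\title{Uniqueness of $\mathbb{P}$-twists via one octahedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

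\begin{document}

\begin{abstract}
We give a short proof of the theorem of Anno and Logvinenko that a complex
$FG \rightarrow FR \xrightarrow{\trace} \id$, such as the one defining a
$\mathbb{P}$-twist, has only one convolution up to isomorphism. A single
argument covers both Fourier-Mukai kernels and DG-enhanced functors.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety. An object $E \in D(X)$ is a
\emph{$\mathbb{P}^n$-object} if $E \otimes \omega_X \simeq E$ and
$\ext^*_X(E,E)$ is the cohomology ring of $\mathbb{P}^n$. Huybrechts and
Thomas \cite{HT} attached to it an autoequivalence of $D(X)$, the
\emph{$\mathbb{P}$-twist}. Addington \cite{Add} and Cautis \cite{Cau} replaced
the object $E$ by a \emph{$\mathbb{P}^n$-functor} $F$. Its twist is a
\emph{convolution}, or double cone, of a complex
\begin{equation}
\label{eqn-p-twist}
FHR \xrightarrow{\psi} FR \xrightarrow{\trace} \id,
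\end{equation}
where $R$ is the right adjoint of $F$, $\trace$ is the counit, and $H$ is an
autoequivalence of the source of $F$.

To form a double cone one chooses a differential, takes its cone, and lifts the
other differential. These data are a \emph{left} or a \emph{right Postnikov
system}, according to which differential goes first. In general the result
depends on the choices. For $\mathbb{P}^n$-objects the lift is unique because an
$\ext$-group vanishes \cite[Lemma 2.1]{HT}. For $\mathbb{P}^n$-functors this
vanishing can fail, and Addington singled out one right Postnikov system
\cite[\S3.3]{Add}. Anno and Logvinenko then showed that the choices never
matter:

\begin{theorem*}[{\cite[Theorems 3.1 and 3.2]{AL}}; see Theorems
\ref{theorem-kernels} and \ref{theorem-dg}]
In the setting either of Fourier-Mukai kernels or of DG-enhanced functors, let
$F$ have a right adjoint $R$ with counit $\trace$. For every $G$ and every
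$f\colon FG \rightarrow FR$ with $\trace \circ f = 0$, the convolutions of
\[
FG \xrightarrow{f} FR \xrightarrow{\trace} \id
\]
are all isomorphic.
\end{theorem*}

They give one proof for each setting, and we know of no others. The proof for
kernels has three steps. The $3 \times 3$ lemma is used to convert Postnikov
systems of one kind into the other \cite[Lemma 2.1]{AL}. The right systems are
moved onto a common triangle and classified, which yields a criterion for
uniqueness \cite[Lemma 2.2]{AL}. The criterion is then checked using the
adjunction. The proof for DG-enhanced functors lifts Postnikov systems to
twisted complexes, lifts the adjunction to bar categories of bimodules, and
constructs homotopy equivalences between the resulting twisted complexes
\cite[Lemmas 2.4 and 2.5, Prop.~3.1]{AL}.

In this note we compare an \emph{arbitrary left} system with an
\emph{arbitrary right} one. Two such systems, exactly as given, form the input
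of the octahedral axiom. The axiom returns a map whose cone is the left
convolution, and the adjunction forces this map to be minus the lift in the right
system. This is the whole proof, and it needs no lemmas on converting or
classifying Postnikov systems. We run it for an ordinary adjunction between
triangulated categories (Theorem \ref{theorem-main}). Both settings are instances
of that one, so twisted complexes, bar categories and explicit homotopies are not
needed either.

The ingredients are not ours. The key observation, that the counit absorbs the
ambiguity in a lift, is due to Anno and Logvinenko. It is akin to the standard
fact that the map from an object to the cone of its precover is a ghost,
cf.~\cite[\S2]{Chr}. The relation between left and right systems is classical,
see \cite[\S IV.2, Exercise 1]{GM}. Our contribution is the direct comparison,
and the reduction of both theorems to it.

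The note is organised as follows. Definitions are collected in
\S\ref{section-preliminaries}. The proof is in \S\ref{section-triangulated}, and
relies only on \S\ref{section-postnikov}. In \S\ref{section-enhanced} we
specialise it to kernels, to DG-enhanced functors, and to $\mathbb{P}$-twists.

\section{Preliminaries}
\label{section-preliminaries}

\subsection{Postnikov systems and convolutions}
\label{section-postnikov}

Let $A \xrightarrow{f} B \xrightarrow{g} C$ be maps in a triangulated category
with $g \circ f = 0$. A \emph{left Postnikov system} consists of an exact triangle
and a map
\begin{equation}
\label{eqn-left}
A \xrightarrow{f} B \xrightarrow{k} Y \xrightarrow{l} A[1],
\qquad m\colon Y \rightarrow C \quad\text{with}\quad m \circ k = g.
\end{equation}
A \emph{right Postnikov system} consists of an exact triangle and a map
\begin{equation}
\label{eqn-right}
B \xrightarrow{g} C \xrightarrow{h} T \xrightarrow{i} B[1],
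\qquad j\colon A[1] \rightarrow T \quad\text{with}\quad i \circ j = f[1].
\end{equation}
Their \emph{convolutions} are $\cone(m)$ and $\cone(j)$, respectively, and a
convolution of the complex is an object of either form. Systems of both kinds
exist: since $g \circ f = 0$, the map $g$ factors through $k$ and the map $f[1]$
factors through $i$.

We use the following part of the \emph{octahedral axiom} \cite[Ch.~II, \S1]{Ver}.
Given the solid arrows of a commutative diagram whose rows are exact triangles
\[
\begin{tikzcd}
B \ar{r} \ar[equals]{d} & Y \ar{r} \ar{d}{m} & U \ar{r} \ar[dashed]{d}{u}
& B[1] \ar[equals]{d} \\
B \ar{r} & C \ar{r} & T \ar{r} & B[1],
\end{tikzcd}
\]
there is a map $u$ which keeps the diagram commutative and has
$\cone(u) \simeq \cone(m)$.

\subsection{Kernels and bimodules}
\label{section-kernels-and-bimodules}

The two settings are those of \cite[\S3]{AL}. We work over a field.

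For separated schemes $Z$ and $X$ of finite type, a \emph{Fourier-Mukai kernel}
from $Z$ to $X$ is an object of the quasi-coherent derived category
$D(Z \times X)$. We write composition of kernels as juxtaposition, and $\id_X$
for the structure sheaf of the diagonal. An \emph{adjunction} of kernels
$F \in D(Z \times X)$ and $R \in D(X \times Z)$ is a pair of maps
$\trace\colon FR \rightarrow \id_X$ and $\action\colon \id_Z \rightarrow RF$
such that
\begin{equation}
\label{eqn-zigzag}
(\trace F) \circ (F \action) = \id_F, \qquad
(R \trace) \circ (\action R) = \id_R.
\end{equation}

For a small DG-category $\A$, we identify the objects of $\A$ with the
representable modules in $D(\A)$. The triangulated category \emph{enhanced} by
$\A$ is a full subcategory of $D(\A)$ containing them. It is $H^0(\A)$ when $\A$
is pretriangulated or, in the Morita framework, the category of compact objects.
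Either convention will do. An \emph{enhanced functor} $\A \rightarrow \B$ is
given by a bimodule $M \in D(\AbimB)$ for which $(-) \ldertimes_\A M$ respects
these subcategories, cf.~\cite{Toen}. An \emph{enhanced natural transformation}
is given by a morphism in $D(\AbimB)$. Composition is the derived tensor product,
and $\id_\B$ is the diagonal bimodule.

Complexes of endofunctors and their convolutions are understood in
$D(X \times X)$ and in $D(\BbimB)$, respectively. Uniqueness there implies
uniqueness in any full triangulated subcategory containing the complex.

\subsection{\texorpdfstring{$\mathbb{P}^n$}{Pn}-functors}
\label{section-p-functors}

We need very little of the definition, for which see \cite{Add} in the split case
and \cite[\S2.3]{AL} in general. In both cases the map $\psi$ in
\eqref{eqn-p-twist} is a composition
\[
FHR \longrightarrow FRFR \xrightarrow{FR\trace - \trace FR} FR.
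\]
As $\trace \circ (FR\trace) = \trace \circ (\trace FR)$, we have
$\trace \circ \psi = 0$.

\section{Uniqueness of \texorpdfstring{$\mathbb{P}$}{P}-twists}

\subsection{The argument in a triangulated category}
\label{section-triangulated}

\begin{theorem}
\label{theorem-main}
Let $\Phi\colon \C \rightarrow \D$ be an exact functor between triangulated
categories, with a right adjoint $\Psi$. Let $G \in \C$ and $C \in \D$, and let
$g\colon \Phi\Psi(C) \rightarrow C$ be the counit. For every map $f$ with
$g \circ f = 0$, the convolutions of
\[
\Phi(G) \xrightarrow{f} \Phi\Psi(C) \xrightarrow{g} C
\]
are all isomorphic.
\end{theorem}

\begin{proof}
Put $A = \Phi(G)$ and $B = \Phi\Psi(C)$. Since $A[1] \simeq \Phi(G[1])$, every map
$A[1] \rightarrow C$ factors through $g$, by the universal property of the counit.

Take any left system \eqref{eqn-left} and any right system \eqref{eqn-right}.
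Rotate the first triangle and apply the octahedral axiom to
\[
\begin{tikzcd}[column sep=large]
B \ar{r}{k} \ar[equals]{d} & Y \ar{r}{l} \ar{d}{m}
& A[1] \ar{r}{-f[1]} \ar[dashed]{d}{u} & B[1] \ar[equals]{d} \\
B \ar{r}{g} & C \ar{r}{h} & T \ar{r}{i} & B[1].
\end{tikzcd}
\]
We get $i \circ (u + j) = -f[1] + f[1] = 0$, so $u + j = h \circ \phi$ for some
$\phi\colon A[1] \rightarrow C$. But $\phi$ factors through $g$, and
$h \circ g = 0$. Hence $u = -j$, and
\[
\cone(m) \simeq \cone(u) \simeq \cone(j).
\]
Thus every left convolution is isomorphic to every right one. As both kinds
exist, all convolutions are isomorphic.
\end{proof}

\subsection{Fourier-Mukai kernels and DG-enhancements}
\label{section-enhanced}

In both settings we take $\Phi$ to be composition with $F$, and $C$ to be the
identity.

\begin{theorem}
\label{theorem-kernels}
Let $Z$ and $X$ be separated schemes of finite type over a field. Let
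$F \in D(Z \times X)$ and $R \in D(X \times Z)$ be adjoint kernels with counit
$\trace$, and let $G \in D(X \times Z)$. For every $f\colon FG \rightarrow FR$
with $\trace \circ f = 0$, the convolutions of
$FG \xrightarrow{f} FR \xrightarrow{\trace} \id_X$ are all isomorphic.
\end{theorem}

\begin{proof}
By \eqref{eqn-zigzag} the exact functor
$F(-)\colon D(X \times Z) \rightarrow D(X \times X)$ has the right adjoint
$R(-)$, and the counit at $\id_X$ is $\trace$. Apply Theorem \ref{theorem-main}.
\end{proof}

If an adjunction of enhanced functors is given by maps of bimodules satisfying
\eqref{eqn-zigzag}, the same two sentences apply to it. We can also do without
any lift of the unit or of \eqref{eqn-zigzag}:

\begin{theorem}
\label{theorem-dg}
Let $F\colon \A \rightarrow \B$ and $R, G\colon \B \rightarrow \A$ be enhanced
functors between enhanced triangulated categories. Let
$\trace\colon FR \rightarrow \id_\B$ be an enhanced natural transformation which
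is the counit of an adjunction of the underlying exact functors. For every
enhanced $f\colon FG \rightarrow FR$ with $\trace \circ f = 0$, the convolutions
of $FG \xrightarrow{f} FR \xrightarrow{\trace} \id_\B$ are all isomorphic.
\end{theorem}

\begin{proof}
Let $M$ and $N$ be the bimodules giving $F$ and $R$. The exact functor
$\Phi = (-) \ldertimes_\A M \colon D(\BbimA) \rightarrow D(\BbimB)$ has the right
adjoint $\Psi = \mathbf{R}\homm_\B(M,-)$. Let $\tau\colon N \rightarrow \Psi(\B)$
be adjoint to $\trace\colon \Phi(N) \rightarrow \B$. At objects $a \in \A$ and
$b \in \B$, the map induced by $\tau$ on the $n$-th cohomology is
\[
\homm(a[-n], Rb) \longrightarrow \homm(F(a[-n]), b),
\qquad x \mapsto \trace_b \circ F(x).
\]
This is the adjunction bijection for $F$ and $R$. So $\tau$ is an isomorphism, and
it identifies $\trace$ with the counit $\Phi\Psi(\B) \rightarrow \B$. Apply
Theorem \ref{theorem-main}.
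\end{proof}

Taking $G = HR$ and $f = \psi$, as in \S\ref{section-p-functors}, we obtain:

\begin{cor}
Up to isomorphism, the $\mathbb{P}$-twist $P_F$ of a split or non-split
$\mathbb{P}^n$-functor $F$ is independent of the Postnikov system used to define
it.
\end{cor}

Remarks:
\begin{enumerate}
\item In the proof of Theorem \ref{theorem-main} the map $u$ is chosen without
reference to $j$. So once the triangle in \eqref{eqn-right} is fixed, the lift $j$
is unique, as was also shown in \cite{AL}.
\item Theorem \ref{theorem-main} can be applied to the exact functor $F$ itself.
Evaluation at an object $E$ is exact, so it takes convolutions to convolutions.
Therefore $P_F(E)$ can be computed as any double cone of
$FHR(E) \rightarrow FR(E) \rightarrow E$, whether or not the chosen lift comes
from a map of kernels or bimodules.
\item The isomorphisms we obtain are not claimed to be canonical. For explicit
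formulas at the level of twisted complexes, see \cite[Prop.~3.1]{AL}.
\end{enumerate}

\begin{thebibliography}{Add}

\bibitem[Add]{Add}
N.~Addington, \emph{New derived symmetries of some hyperk\"ahler varieties},
Algebr. Geom. \textbf{3} (2016), 223--260. Numbering as in arXiv:1112.0487.

\bibitem[AL]{AL}
R.~Anno and T.~Logvinenko, \emph{On uniqueness of $\mathbb{P}$-twists},
arXiv:1711.06649.

\bibitem[Cau]{Cau}
S.~Cautis, \emph{Flops and about: a guide}, in Derived categories in algebraic
geometry, Eur. Math. Soc., Z\"urich, 2012, 61--101.

\bibitem[Chr]{Chr}
J.~D.~Christensen, \emph{Ideals in triangulated categories: phantoms, ghosts and
skeleta}, Adv. Math. \textbf{136} (1998), 284--339.

\bibitem[GM]{GM}
S.~I.~Gelfand and Yu.~I.~Manin, \emph{Methods of homological algebra}, second
edition, Springer, 2003.

\bibitem[HT]{HT}
D.~Huybrechts and R.~Thomas, \emph{$\mathbb{P}$-objects and autoequivalences of
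derived categories}, Math. Res. Lett. \textbf{13} (2006), 87--98.

\bibitem[To\"e]{Toen}
B.~To\"en, \emph{The homotopy theory of dg-categories and derived Morita theory},
Invent. Math. \textbf{167} (2007), 615--667.

\bibitem[Ver]{Ver}
J.-L.~Verdier, \emph{Des cat\'egories d\'eriv\'ees des cat\'egories
ab\'eliennes}, Ast\'erisque \textbf{239} (1996).

\end{thebibliography}

\end{document}
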